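# Sharp tail exponents for clusters in the Poisson lilypond model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Last and Penrose asked for the correct tail exponents of the diameter, volume and number of grains of a typical cluster in the Poisson lilypond model. We determine all three in every dimension $d\ge2$. The tails of the volume and of the number of grains are of exactly exponential order. The diameter exceeds $r$ with probability $\exp\{-\kappa_d\, r(\log r)^{1-1/d}-\Theta(r(\log r)^{1-2/d})\}$, where $\kappa_d$ is explicit. The same formula holds for the optimal radius of stabilization.

## 1. Introduction

Fix $d\ge2$. Let $B(x,a)$ denote the open ball and let $b$ be the volume of the unit ball in $\mathbb R^d$. Constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line.

Let $\varphi\subset\mathbb R^d$ be locally finite with at least two points. By Heveling and Last [HL], there is a unique function $\rho=\rho(\cdot,\varphi):\varphi\to[0,\infty)$ such that:

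* **(H)** $\rho(x)+\rho(y)\le|x-y|$ for all distinct $x,y\in\varphi$.
* **(S)** Every $x\in\varphi$ has a *smaller neighbour*: a point $y\neq x$ with $\rho(x)+\rho(y)=|x-y|$ and $\rho(y)\le\rho(x)$.

This is the *lilypond model* on $\varphi$. By convention $\rho(x,\{x\})=\infty$. The closed ball with centre $x$ and radius $\rho(x)$ is the *grain* of $x$. *Clusters* are the components of the graph joining two points when their grains touch.

Let $\Phi$ be a Poisson process of intensity one, and let $\mathcal C$ be the cluster of $0$ in $\Phi^0=\Phi\cup\{0\}$. Write $N$ for the number of points of $\mathcal C$, and $V$ and $\Delta$ for the volume and diameter of the union of its grains. The *optimal radius of stabilization* $R$ is the infimum of all $t>0$ such that $\rho(0,\psi)=\rho(0,\Phi^0)$ for every locally finite $\psi$ agreeing with $\Phi^0$ on $\{|x|\le t\}$. The sets $\{R>t\}$ are analytic, hence measurable on the completed probability space.

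### Previous results

Häggström and Meester [HM] proved that almost surely all clusters are finite. In dimension one, Daley, Mallows and Shepp [DMS] computed the cluster distributions explicitly. For $d\ge2$, the best bounds I know of are those of Last and Penrose [LP, Theorem 4.1 and Lemma 2.4]:
$$
\begin{aligned}
c\,e^{-Cr^d}&\le \mathbb P(\Delta\ge r)\le C\exp(-c\,r^{d/(d+1)}),\\
c\,e^{-Ct}&\le \mathbb P(V\ge t)\le C\exp(-c\,t^{1/(d+1)}),\\
c\,e^{-Cn^2}&\le \mathbb P(N\ge n)\le C\exp(-c\,n^{d/(d+1)}),
\end{aligned}
$$
and $\mathbb P(R>r)\le C\exp(-c\,r^{d/(d+1)})$. (The upper bound for $N$ is quoted as stated. The proof in the arXiv version gives the exponent $1/(d+1)$.) They pose the determination of the correct exponents as an open problem.

For a different model, the Poisson nearest-neighbour graph, Kozakova, Meester and Nanda [KMN] showed that the component of the origin reaches distance $r$ with probability $\exp\{-\Theta(r(\log r)^{1-1/d})\}$. The constants in their upper and lower bounds do not match.

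### New results

Put
$$\kappa_d=\frac d2\,b^{1/d}\,(d-1)^{-(d-1)/d}.$$

**Theorem 1.** For all sufficiently large $r$,
$$c\,r(\log r)^{1-2/d}\ \le\ -\log\mathbb P(\Delta\ge r)-\kappa_d\,r(\log r)^{1-1/d}\ \le\ C\,r(\log r)^{1-2/d}.$$
The same holds with $R$ in place of $\Delta$.

In the plane this reads $\mathbb P(\Delta\ge r)=\exp\{-r\sqrt{\pi\log r}-\Theta(r)\}$.

**Theorem 2.** Let $m=2^{d-1}$.

(a) We have $\mathbb E[\zeta^Ne^{\theta V}]<\infty$ whenever $\zeta\ge1$, $0\le\theta<1$ and
$$\zeta\int_0^m (m/\tau)^\theta e^{-\tau}\,d\tau<1.\tag{1}$$

(b) We have $\mathbb P(N=n)\ge e^{-Cn}$ for all $n\ge2$, and $\mathbb P(V\ge t)\ge\exp(-t-Ct^{1-1/d})$ for all large $t$.

At $(\zeta,\theta)=(1,0)$ the left side of (1) equals $1-e^{-m}$, so (1) holds for some $\zeta>1$ and $\theta>0$. Hence, for large $n$ and $t$,
$$e^{-Cn}\le\mathbb P(N\ge n)\le e^{-cn},\qquad e^{-Ct}\le \mathbb P(V\ge t)\le e^{-ct}.$$
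Together with Theorem 1, this settles the exponent problem of [LP] for all three measures of size. We do not identify the optimal constants in these last two estimates.

**Corollary 3.** Consider the clusters of $\Phi$ that have a point in $[0,n^{1/d}]^d$. As $n\to\infty$, their largest diameter divided by $\log n/(\log\log n)^{1-1/d}$ converges in probability to $1/\kappa_d$. With probability tending to one, their largest cardinality and largest volume both lie between $c\log n$ and $C\log n$.

**Methods and credit.** The factorial cost of a descending chain is classical [HM, DL]. Its use in a compound Poisson bound, and the step length of order $(\log r)^{1/d}$, come from [KMN]. Fences and the alternating comparison of two configurations are adapted from [LP]. The new ingredients are:

* two estimates for prescribed grains, matching in their volume term and in the order of their surface term (Section 3);
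* a solvable generating-function bound for the whole cluster (Section 4);
* a hierarchical cluster that avoids the factorial cost (Section 5).

## 2. Preliminaries

Let $D(x,\varphi)$ be the distance from $x$ to $\varphi\setminus\{x\}$. By (H) and (S),
$$D(x,\varphi)/2\le\rho(x,\varphi)\le D(x,\varphi).\tag{2}$$

We use the Mecke formula [LP2, Theorem 4.4]: for measurable $f\ge0$,
$$\mathbb E\sum_{x_1,\dots,x_k\in\Phi\text{ distinct}}f(x_1,\dots,x_k,\Phi)=\int\mathbb E f(x_1,\dots,x_k,\Phi\cup\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .$$
With stationarity, it gives the mass-transport identity
$$\mathbb E\sum_{x\in\Phi^0}f(0,x,\Phi^0)=\mathbb E\sum_{x\in\Phi^0}f(x,0,\Phi^0)\tag{3}$$
for $f\ge0$ invariant under simultaneous translation of its arguments.

The next fact is known (see [DL]). We include a short proof.

**Lemma 4.** Almost surely, in $\Phi$ and in $\Phi^0$, every point $x$ has a unique smaller neighbour $p(x)$. Each cluster is a finite tree with edges $\{x,p(x)\}$. It contains exactly one *root pair* $\{x,y\}$ with $p(x)=y$ and $p(y)=x$.

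*Proof.* Clusters are finite by [HM], and the Mecke formula transfers this to $\Phi^0$.

Almost surely the interpoint distances are linearly independent over $\mathbb Q$. Indeed, a nontrivial combination $\sum_{i<j}q_{ij}|x_i-x_j|$ is real-analytic on the connected set of tuples of distinct points. It is not identically zero, since it is not differentiable at $x_i=x_j$ when $q_{ij}\ne0$. So its zero set is null.

Choose a smaller neighbour $p(x)$ for every $x$. Each orbit of $p$ enters a cycle. On the cycle the radii, and hence the edge lengths, are constant, so the cycle has length two. Thus
$$\rho(x)=\ell_1-\ell_2+\dots\pm\ell_k/2,$$
where the $\ell_i$ are the edge lengths of a self-avoiding path starting with $x,p(x)$. Two different choices of $p(x)$ would give a nontrivial rational relation, so $p$ is unique. Finally, a finite connected graph in which every out-degree is one has exactly one cycle. ∎

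**Tree coordinates.** Take a finite abstract tree with a distinguished edge $\{o,o'\}$. Put $p(o)=o'$. For $v\notin\{o,o'\}$, let $p(v)$ be the neighbour of $v$ towards that edge. For each $v\ne o'$ choose a radius $a_v>0$ and a unit vector $u_v$, and set $a_{o'}=a_o$. Pin one chosen vertex at the origin and define the other positions by
$$x_v-x_{p(v)}=(a_v+a_{p(v)})u_v\qquad(v\neq o').$$
The edge lengths are a triangular linear function of the radii, with determinant $2$. So the positions determine the parameters, and Lebesgue measure on the unpinned positions becomes
$$2\prod_{v\ne o'}(a_v+a_{p(v)})^{d-1}\,da_v\,du_v .\tag{4}$$
Here $du$ is surface measure on the unit sphere, of total mass $db$.

Call the parameters *admissible* if $a_v\ge a_{p(v)}$ for all $v\neq o'$ and the closed balls of non-adjacent vertices are disjoint. In that case, by uniqueness, the $a_v$ are the lilypond radii of $X=\{x_v\}$, and $X$ is a single cluster.

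## 3. The cost of prescribed grains

Fix a tiling of $\mathbb R^d$ by a grid of half-open cubes of diameter $1$.

**Lemma 5.** There is $c_0=c_0(d)>0$ with the following property. For every finite $X\subset\mathbb R^d$, all distinct $x_1,\dots,x_k\in X$ and all $a_1,\dots,a_k>0$,
$$\mathbb P\big(\rho(x_i,\Phi\cup X)\ge a_i\text{ for all }i\big)\le C^{\#X}\prod_{i=1}^k\exp(-ba_i^d-c_0a_i^{d-1}).$$

*Proof.* We may assume that the balls $B(x_i,a_i)$ are disjoint, since otherwise the probability is zero. Let $U$ be their union and let $S=\{z\notin U:\operatorname{dist}(z,U)<1\}$.

*Step 1.* We show that
$$\operatorname{vol}(S)\ge c\sum_i a_i^{d-1}-Ck.\tag{5}$$
Call a ball of the family *large* if its radius is at least $16$. Fix a large ball $B(x,a)$. Let $B(x',a')$ be another one, and write $L=|x-x'|=a+a'+g$ with $g\ge0$.

For $0<t\le16$, consider the unit vectors $u$ with $x+(a+t)u\in B(x',a')$. There are none if $t\le g$. Otherwise they form a cap whose angular radius $\alpha(t)$ satisfies
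$$1-\cos\alpha(t)=\frac{(t-g)(2a'+g-t)}{2(a+t)L}.$$
Suppose $g<t<1$. Then $1-\cos\alpha(t)\le1/16$, so $\alpha(t)<\pi/4$. Moreover,
$$\frac{1-\cos\alpha(16)}{1-\cos\alpha(t)}=\frac{16-g}{t-g}\cdot\frac{2a'+g-16}{2a'+g-t}\cdot\frac{a+t}{a+16}\ge16\cdot\frac12\cdot\frac12=4 .$$
Since $1-\cos2\alpha\le4(1-\cos\alpha)$, we get $\alpha(16)\ge2\alpha(t)$. The function $\sin^{d-2}$ is nondecreasing on $[0,\pi/2]$, so the cap at height $16$ has at least twice the measure of the cap at height $t$.

The caps at height $16$ belonging to different balls are disjoint. Hence, for every $t\in(0,1)$, at least half of the sphere $\partial B(x,a+t)$ lies outside all large balls. The shell $\{a<|z-x|<a+1\}$ therefore has volume at least $db\,a^{d-1}/2$ outside the large balls.

A point $z$ belongs to at most $3^d$ such shells, because each corresponding large ball contains a unit ball inside $B(z,3)$. The balls that are not large have total volume at most $Ck$, and contribute at most $Ck$ to $\sum a_i^{d-1}$. This proves (5).

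*Step 2.* On the event in the lemma, almost surely $\Phi\cap U=\emptyset$. Also, no $z\in\Phi\cap S$ has $D(z,\Phi\cup X)\ge2$. Such a point would have radius at least $1$ by (2), contradicting (H).

For a cube $Q$ of the tiling, let $Q^+$ be its open $2$-neighbourhood. The cubes split into boundedly many classes, within each of which the sets $Q^+$ are disjoint. At most $C\,\#X$ cubes have $Q^+\cap X\neq\emptyset$. So there is a finite family $\mathcal Q$ of cubes whose sets $Q^+$ are disjoint and avoid $X$, with
$$\sum_{Q\in\mathcal Q}\operatorname{vol}(Q\cap S)\ge c\operatorname{vol}(S)-C\,\#X .$$

Let $A_Q$ be the event that $\Phi$ has exactly one point in $Q^+\setminus U$ and that this point lies in $Q\cap S$. Then $\mathbb P(A_Q)\ge c\operatorname{vol}(Q\cap S)$. The events $A_Q$, $Q\in\mathcal Q$, and $\{\Phi\cap U=\emptyset\}$ are independent. On the event in the lemma, none of the $A_Q$ occurs. Its probability is therefore at most
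$$\exp\Big(-\operatorname{vol}(U)-c\sum_{Q\in\mathcal Q}\operatorname{vol}(Q\cap S)\Big),$$
and (5) completes the proof. ∎

**Lemma 6.** Let $X$ be finite with $\#X\ge2$. Put $a_x=\rho(x,X)$ and let $K$ be the union of the grains of $X$. There is a set of configurations $\mathcal A(X)$, determined by the points within distance $5$ of $K$, such that
$$\mathbb P(\Phi\in\mathcal A(X))\ge\prod_{x\in X}\exp\big(-ba_x^d-C(1+a_x^{d-1})\big).$$
For $\varphi\in\mathcal A(X)$, every grain of the model on $\varphi$ is at distance at least $2$ from $K$. In particular, the model on $\varphi\cup X$ is the disjoint union of the models on $\varphi$ and on $X$.

*Proof.* Put $\delta(z)=\operatorname{dist}(z,K)$. Call a cube a *fence cube* if it meets $\{\delta=4\}$. Fence cubes lie in $\{3\le\delta\le5\}$. Let $\mathcal A(X)$ consist of the configurations having at least two points in every fence cube, and no point of $\{\delta<4\}$ outside the fence cubes.

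These requirements concern disjoint regions. Both the volume of $\{0<\delta\le5\}$ and the number of fence cubes are at most $C\sum_x(1+a_x^{d-1})$. This gives the probability bound.

Let $z\in\varphi\in\mathcal A(X)$. If $z$ lies in a fence cube, then $D(z,\varphi)\le1\le\delta(z)-2$. Otherwise $\delta(z)>4$. The segment from $z$ to a nearest point of $K$ then meets a fence cube at distance $\delta(z)-4$ from $z$, so $D(z,\varphi)\le\delta(z)-3$. In both cases $\rho(z,\varphi)\le\delta(z)-2$ by (2).

The two systems of radii together satisfy (H) and (S), so the last assertion follows from uniqueness. ∎

**Planting a cluster.** Fix a tree and a pinned vertex. Let $\Omega$ be a measurable set of position vectors with admissible parameters, such that different vectors give different sets $X$. We say that $\Omega$ is *planted* if one of these sets satisfies $X\subset\Phi^0$ and $\Phi^0\setminus X\in\mathcal A(X)$. This forces $\mathcal C=X$, so at most one $X$ qualifies. The Mecke formula and Lemma 6 give
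$$\mathbb P(\Omega\text{ is planted})\ge\int_\Omega\prod_v\exp\big(-ba_v^d-C(1+a_v^{d-1})\big)\,dx .\tag{6}$$

## 4. Proof of Theorem 2(a)

Put $w_x=b\rho(x)^d$ and $f(w)=\zeta e^{\theta w}\ge1$, so that $\zeta^Ne^{\theta V}=\prod_{x\in\mathcal C}f(w_x)$. Let $E$ be the event that $0$ belongs to the root pair of $\mathcal C$. Apply (3), with every point sending the weight of its cluster to both points of the root pair. This gives
$$2\,\mathbb E[\zeta^Ne^{\theta V}]=\mathbb E[N\zeta^Ne^{\theta V};E].$$
Condition (1) survives a small increase of $\zeta$, which absorbs the factor $N$. It therefore suffices to show that (1) implies $\mathbb E[\zeta^Ne^{\theta V};E]<\infty$.

*Expansion over subtrees.* On $E$, let $\mathcal C'=\mathcal C\setminus\{0,p(0)\}$. Expand
$$\prod_{x\in\mathcal C'}f(w_x)=\sum_{A\subset\mathcal C'}\prod_{x\in A}(f(w_x)-1).$$
Group the sets $A$ according to the set $T\subset\mathcal C'$ consisting of $A$ and all its iterates under $p$ that lie in $\mathcal C'$. Call $x\in T$ a *leaf* if $x\notin p(T)$. A set $A\subset T$ generates $T$ exactly when it contains all the leaves. Hence
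$$\prod_{x\in\mathcal C'}f(w_x)=\sum_T\prod_{x\in T}\big(f(w_x)-\mathbf 1\{x\text{ is a leaf of }T\}\big),\tag{7}$$
where $T$ ranges over the subsets of $\mathcal C'$ with $p(T)\subset T\cup\{0,p(0)\}$. All terms are nonnegative.

Label a set $T$ of size $n$ in all $n!$ ways, sum over the abstract trees on $\{o,o',1,\dots,n\}$, and apply the Mecke formula with $x_o=0$.

If the inserted points realize a given tree, their radii are the tree coordinates $a_v$. These are determined by the positions and are nondecreasing away from the root pair. The open balls $B(x_v,a_v)$ must also be disjoint and free of points of $\Phi$. The probability of realizing the tree is therefore at most $\prod_ve^{-w_v}$, where $w_v=ba_v^d$.

In (4), use $a_v+a_{p(v)}\le2a_v$ and integrate out the directions. What remains is at most $2\prod_{v\ne o'}m\,dw_v$. Splitting the tree into the parts attached to $o$ and to $o'$, we obtain
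$$\mathbb E[\zeta^Ne^{\theta V};E]\le2m\int_0^\infty f(w)^2e^{-2w}F(w)^2\,dw.\tag{8}$$
Here, with $\tau(w)=me^{-w}$,
$$F(w)=\sum_{n\ge0}\frac1{n!}\sum_{\text{trees}}\int\prod_{v=1}^n\mathbf 1\{w_v\ge w_{p(v)}\}\big(f(w_v)-\mathbf 1\{v\text{ is a leaf}\}\big)\tau(w_v)\,dw_v .$$
The inner sum is over trees on $\{o,1,\dots,n\}$ rooted at $o$, with $w_o=w$. The term $n=0$ equals $1$.

*Bounding $F$.* Let $F_k$ be the same sum restricted to trees of depth at most $k$. Then $F_0=1$ and $F_k\uparrow F$. In $F_{k+1}$, a child of the root with value $y$ contributes $f(y)-1$ if it is a leaf, and $f(y)(F_k(y)-1)$ otherwise. The exponential formula for labelled structures gives
$$F_{k+1}(w)=\exp\int_w^\infty\big(f(y)F_k(y)-1\big)\tau(y)\,dy .\tag{9}$$
Define
$$J(w)=\int_w^\infty f(y)\tau(y)e^{-\tau(y)}\,dy,\qquad G(w)=\frac{e^{-\tau(w)}}{1-J(w)} .$$
The number $J(0)$ is the left side of (1), so $J(0)<1$. Since $f\ge1$, we have $J\ge1-e^{-\tau}$. Thus $1\le G\le(1-J(0))^{-1}$.

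Moreover $G(\infty)=1$ and $(\log G)'=-(fG-1)\tau$. So $G$ is a fixed point of the monotone recursion (9). By induction $F_k\le G$, and hence $F$ is bounded. Since $\theta<1$, the integral in (8) converges. ∎

## 5. Proof of Theorem 2(b)

Ordering the radii along a path of $n$ grains costs a factor $1/n!$. We avoid this cost with a tree in which most vertices have only short paths beyond them.

In a rooted tree, let $h(v)\ge1$ be the largest number of vertices on a path that starts at $v$ and leads away from the root. Thus $h(p(v))\ge h(v)+1$.

**Lemma 7.** For every $n\ge1$ there is a set $T\subset\mathbb Z_{\ge0}^2$ of $n$ vertices, containing $o=(0,0)$, whose induced nearest-neighbour graph is a tree and which, rooted at $o$, satisfies $\sum_{v\in T}\log h(v)\le Cn$.

*Proof.* Let $q\ge0$ be the least integer with $4^q\ge n$. For $0\le i<2^q$, let $\nu(i)$ be the largest $\nu\le q$ such that $2^\nu$ divides $i$. On $\{0,\dots,2^q-1\}^2\setminus\{o\}$ define
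$$p(i,j)=\begin{cases}(i-1,j)&\text{if }\nu(i)\le\nu(j),\\(i,j-1)&\text{if }\nu(i)>\nu(j).\end{cases}$$
This gives a spanning tree of the square, rooted at $o$.

The *level* $\max(\nu(i),\nu(j))$ does not decrease along a path towards the root. At level $\lambda$, such a path makes at most $2^\lambda$ vertical steps followed by at most $2^{\lambda+1}$ horizontal steps. So a vertex of level $\lambda$ has $h\le6\cdot2^\lambda$. At most $2\cdot4^q2^{-\lambda}$ vertices have level $\lambda$. Therefore $\sum\log h\le C4^q\le Cn$.

Now dilate the tree by $2$ and insert the midpoint of every edge. The result is an induced subgraph of $\mathbb Z^2$. The new values of $h$ at $2v$ and at the midpoint $v+p(v)$ are at most twice the old value $h(v)$, so the bound persists. Finally, delete leaves until $n$ vertices remain. This increases no value of $h$. ∎

*The number of grains.* Embed the tree $T$ of Lemma 7 in $\mathbb R^2\times\{0\}^{d-2}$ and add the vertex $o'=-e_1$. Non-adjacent vertices are at distance at least $\sqrt2$. Pin $x_o=0$ and put $\varepsilon=1/100$. Define $\Omega$ by requiring, for all $v\in T$,
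$$1+\frac{\varepsilon}{(h(v)+1)^2}<a_v<1+\frac{\varepsilon}{h(v)^2},\qquad\big|u_v-(v-p(v))\big|<\frac{\varepsilon}{h(v)^2}.$$
Then $a_v>a_{p(v)}$ for $v\in T\setminus\{o\}$. For all $v\in T$,
$$\big|(x_v-x_{p(v)})-2(v-p(v))\big|\le4\varepsilon/h(v)^2 .$$
The values of $h$ along a path to the root are distinct. Hence every vertex, including $o'$, satisfies
$$|x_v-2v|\le4\varepsilon\sum_{j\ge1}j^{-2}<7\varepsilon .$$
In particular, the set $X$ determines its labelling. Non-adjacent centres are at distance at least $2\sqrt2-14\varepsilon>2+2\varepsilon$, so the parameters are admissible.

By (4) and Lemma 7,
$$\operatorname{vol}(\Omega)\ge\prod_{v\in T}c\,h(v)^{-3-2(d-1)}\ge e^{-Cn}.$$
All radii are less than $2$, so (6) gives $\mathbb P(N=n+1)\ge e^{-Cn}$.

*The volume.* Take the path $o',o,v$, pinned at $o$. For large $t$, define $s\geq 2$ by $bs^d=t$. Require $1<a_o<2$ and $s<a_v<s+1$, and that $u_o$ and $u_v$ lie within $1/10$ of $e_1$. These parameters are admissible, because
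$$(x_v-x_{o'})\cdot u_v=a_v+a_o+2a_o\,u_o\cdot u_v>a_v+a_o .$$
Now (4) and (6) give $\mathbb P(V\ge t)\ge\exp(-bs^d-Cs^{d-1})$, as required. ∎

## 6. Proof of Theorem 1

For large $r$, define $s$ and $\theta_0$ by
$$(d-1)bs^d=\log r,\qquad\theta_0=\tfrac12\,db\,s^{d-1}=\kappa_d(\log r)^{1-1/d}.$$
We must show that $\mathbb P(\Delta\ge r)$ and $\mathbb P(R\ge r)$ both lie between $\exp(-\theta_0r-Crs^{d-2})$ and $\exp(-\theta_0r-crs^{d-2})$.

### 6.1 Valleys

Let $x_0,\dots,x_k$, with $k\ge0$, be distinct points of $\Phi^0$, and put $\ell_i=|x_i-x_{i-1}|$. Call the sequence a *valley* if there is $j\in\{0,\dots,k\}$ such that:

* $\ell_1\ge\dots\ge\ell_j$, and $\rho(x_{i-1})\ge\ell_i/2$ for $1\le i\le j$;
* $\ell_{j+1}\le\dots\le\ell_k$, and $\rho(x_i)\ge\ell_i/2$ for $j<i\le k$.

Consecutive grains need not touch. Let $\Lambda(x)$ be the supremum of $\sum_i\ell_i$ over valleys starting at $x$, and put $Y(x)=\Lambda(x)+2\rho(x)$.

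**Lemma 8.** For large $r$, $\ \mathbb P(Y(0)\ge r)\le\exp(-\theta_0r-crs^{d-2})$.

*Proof.* For $\theta>0$, bound $e^{\theta\Lambda(0)}$ by the sum of $e^{\theta\sum\ell_i}$ over all valleys starting at $0$. For fixed $k$ and $j$, the conditions on the radii concern $k$ distinct points. Apply the Mecke formula and Lemma 5, and integrate over the increments $x_i-x_{i-1}$. By symmetry, the two ordering constraints contribute the factor $1/(j!\,(k-j)!)$. Thus
$$\mathbb Ee^{\theta\Lambda(0)}\le\sum_{k\ge0}\sum_{j=0}^k\frac{C^{k+1}I(\theta)^k}{j!\,(k-j)!}=Ce^{2CI(\theta)},\tag{10}$$
where, substituting $a=\ell/2$,
$$I(\theta)=\int_0^\infty a^{d-1}\exp(2\theta a-ba^d-c_0a^{d-1})\,da .$$

Choose $\theta=\theta_0+\eta s^{d-2}$ with $\eta=2^{-d}c_0$. The function $a\mapsto2\theta_0a-ba^d$ increases on $[0,s]$ and has its global maximum $\log r$ at $a=s$. Its value at $s/2$ is $\beta\log r$, where
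$$\beta=\frac{d/2-2^{-d}}{d-1}<1 .$$
For $a\ge s/2$ we have $2\eta s^{d-2}a\le c_0a^{d-1}/2$. Splitting the integral at $s/2$ and using $s^{d-1}=o(\log r)$ gives
$$I(\theta)\le s^dr^\beta e^{\eta s^{d-1}}+r\int_{s/2}^\infty a^{d-1}e^{-c_0a^{d-1}/2}\,da=o(r).$$

By (2), $\mathbb P(\rho(0)\ge r^{2/3})\le\exp(-br^{4/3})$. By (10) and Markov's inequality,
$$\mathbb P\big(\Lambda(0)\ge r-2r^{2/3}\big)\le\exp\big(-\theta_0r-\eta rs^{d-2}+o(r)\big).$$
Since $s^{d-2}\ge1$, these two bounds prove the lemma. ∎

### 6.2 Upper bound for the diameter

Every self-avoiding path in a cluster is a valley. To see this, orient each edge from $x$ to $p(x)$, choosing either orientation for the root edge. Out-degrees are at most one, so the edges of the path point forwards up to some vertex $x_j$ and backwards after it. The edge from $x$ to $p(x)$ has length $\rho(x)+\rho(p(x))\le2\rho(x)$, and these lengths do not increase along oriented paths.

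There are $x,x'\in\mathcal C$ with $\rho(x)\ge\rho(x')$ and $\Delta=\rho(x)+|x-x'|+\rho(x')$. Then $Y(x)\ge\Delta$. By (3),
$$
\begin{aligned}
\mathbb P(\Delta\ge r)&\le\mathbb E\sum_{x\in\mathcal C}\mathbf 1\{Y(x)\ge r\}=\mathbb E[N;\,Y(0)\ge r]\\
&\le r^2\,\mathbb P(Y(0)\ge r)+\mathbb E[N;\,N>r^2].
\end{aligned}
$$
The last term is at most $Ce^{-cr^2}$ by Theorem 2(a). Lemma 8 now gives the required bound.

### 6.3 Upper bound for the radius of stabilization

By Lemma 8, it suffices to prove $R\le Y(0)$. Suppose that $\psi$ agrees with $\Phi^0$ on $W=\{|x|\le t\}$, but $\rho(0,\psi)\ne\rho(0,\Phi^0)$. We show that $t<Y(0)$. If $\psi=\{0\}$, this follows from (2), so assume $\#\psi\ge2$.

Call $x\in\Phi^0\cap W$ *discordant* if its radii in the two configurations differ, and let $\mu(x)$ be the smaller of the two. Start at $x_0=0$. Given a discordant point $x_i$, let $\chi$ be the configuration in which its radius is $\mu(x_i)$, and let $\chi'$ be the other one. Let $x_{i+1}$ be a smaller neighbour of $x_i$ in $\chi$. Then
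$$\ell_{i+1}:=|x_{i+1}-x_i|=\mu(x_i)+\rho(x_{i+1},\chi)\le2\mu(x_i).\tag{11}$$
If $x_{i+1}\notin W$, stop. Otherwise $x_{i+1}$ belongs to both configurations, and (H) for $\chi'$ gives
$$\rho(x_{i+1},\chi')\le\ell_{i+1}-\rho(x_i,\chi')<\rho(x_{i+1},\chi)\le\mu(x_i).$$
So $x_{i+1}$ is discordant, with $\mu(x_{i+1})<\mu(x_i)$ and $2\mu(x_{i+1})<\ell_{i+1}$.

The points obtained are therefore distinct, and by (11) the lengths $\ell_i$ decrease. Since $\Phi^0\cap W$ is finite, the procedure stops at some $x_{k+1}\notin W$. By (11), $x_0,\dots,x_k$ is a valley in $\Phi^0$ with $j=k$, and $\ell_{k+1}\le2\mu(0)\le2\rho(0,\Phi^0)$. Hence $t<|x_{k+1}|\le Y(0)$.

### 6.4 Lower bounds

Let
$$k=\Big\lceil\frac{r+1}{2(s-1)}\Big\rceil=\frac r{2s}+O(r/s^2).$$
Take the path on $\{0,1,\dots,k\}$ with $o'=0$, $o=1$ and $p(i)=i-1$. Pin $x_k$ at the origin. Define $\Omega$ by
$$s<a_1<\dots<a_k<s+1,\qquad u_i\cdot e_1>1-1/s\quad(1\le i\le k).$$
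Each edge advances by more than $2(s-1)$ in direction $e_1$. So $X$ determines its labelling, and $|x_0|>r+1$. Non-adjacent centres are more than $4(s-1)$ apart. This is at least $2(s+1)$ once $s\ge3$, so the parameters are admissible.

Each $u_i$ ranges over a cap of measure at least $cs^{-(d-1)/2}$, and each Jacobian factor in (4) is at least $(2s)^{d-1}$. Hence $\operatorname{vol}(\Omega)\ge c^k/k!\ge(c/r)^k$. Using (6) and $\log r+bs^d=db\,s^d$, we get
$$
\begin{aligned}
\mathbb P(\Omega\text{ is planted})&\ge\exp\big(-(k+1)(\log r+bs^d+Cs^{d-1})\big)\\
&\ge\exp(-\theta_0r-Crs^{d-2}).
\end{aligned}\tag{12}
$$
On this event $\Delta\ge r$.

On the same event, $R\ge r$ as well. Move $x_0$ towards $x_1$ by a small distance $2\gamma\in(0,1)$, and give the points of the path the radii
$$a_0-\gamma,\quad a_1-\gamma,\quad a_2+\gamma,\quad a_3-\gamma,\quad\dots,\quad a_k+(-1)^k\gamma .$$
Consecutive balls still touch. For small $\gamma$ the new parameters are admissible, and by Lemma 6 the balls remain disjoint from all other grains. By uniqueness, these are the lilypond radii in the modified configuration. That configuration agrees with $\Phi^0$ on $\{|x|\le r\}$, yet the radius at the origin has changed. This completes the proof of Theorem 1. ∎

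## 7. Proof of Corollary 3

Fix $\gamma>0$ and put $r=\gamma\log n/\big(\kappa_d(\log\log n)^{1-1/d}\big)$. By Theorem 1 and (12), both $\mathbb P(\Delta\ge r)$ and the planting probability in (12) equal $n^{-\gamma+o(1)}$.

If $\gamma>1$, the expected number of points in the box whose cluster has diameter at least $r$ is $n\,\mathbb P(\Delta\ge r)$, which tends to $0$.

Now let $\gamma<1$. Call $x\in\Phi$ *good* if the set $\Omega$ of Section 6.4 is planted in $\Phi-x$. For large $n$, this depends only on $\Phi\cap B(x,2r)$. A good point has radius greater than $1$, so a cube of diameter $1$ contains at most one good point. By the Mecke formula, it contains one with probability $n^{-\gamma+o(1)}$. The box contains $n^{1-o(1)}$ such cubes at mutual distances greater than $4r$, and the corresponding events are independent. So a good point exists with probability tending to one.

For cardinality and volume, the upper bounds follow from Theorem 2(a) by the same first-moment argument. For the lower bounds, use the planted events of Section 5 with size of order $c\log n$. For small $c$ they have probability at least $n^{-1/2}$. They are determined within distance $O(\log n)$ of the pinned point, whose radius exceeds $1$. The same independence argument applies. ∎
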